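# Chaotic subharmonic oscillations of the forced Van der Pol generalized oscillator at arbitrarily weak nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the oscillator $\ddot x+x-\varepsilon(1-ax^2-b\dot x^2)\dot x=E\sin\Omega t$ in its subharmonic resonance $\Omega\approx3$. We prove that, for every sufficiently small $\varepsilon$, it has Smale horseshoes near each point of an explicit curve in the plane of detuning and forcing amplitude. The zone of amplitudes in which the separatrices intersect has exponentially small width, and we bound this width from both sides. The result covers the Van der Pol equation, the Rayleigh equation and all but finitely many ratios $b/a$. It needs no genericity assumption and no numerical computation.

## 1 Introduction

Irregular responses of a driven triode circuit were noticed by Van der Pol and Van der Mark in 1927 [1]. Their mathematical explanation began with Cartwright and Littlewood [2] and was developed by Levinson [3] and Levi [4]. Haiduc [5] established horseshoes in the forced Van der Pol system, and Guckenheimer, Wechselberger and Young [6] gave a mechanism for chaotic attractors. All these works concern relaxation oscillations, where the nonlinearity is strong.

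We consider weak nonlinearity, $0<\varepsilon\ll1$, in the generalized oscillator
$$\ddot x+x-\varepsilon(1-ax^2-b\dot x^2)\dot x=E\sin\Omega t,\qquad a,b\ge0,\quad a+b>0. \tag{1}$$
This regime is usually studied through amplitude equations. Holmes and Rand [7] analysed those of the primary resonance for $b=0$. Hinvi, Miwadinou, Monwanou and Chabi Orou [8] derived the primary, superharmonic and subharmonic response curves of (1), and reported from simulations that there is no chaos for small $\varepsilon$. Kyzioł and Okniński [9] recently studied the singular points of the 1:1 and 1:3 response curves for $b=0$.

Amplitude equations are planar and autonomous, so they cannot decide whether (1) is chaotic. Their saddle connections are expected to split in the full system [10], but only by an exponentially small amount [11, 12]. Following Lazutkin, one studies such splitting near a complex singularity of the separatrix [13]. This approach has been applied to Bogdanov–Takens points [14], to the area-preserving 1:3 resonance [15] and to Hopf-zero points [16]. It predicts splitting provided that a Stokes constant is nonzero. That condition is usually assumed or checked by computer [17]; an analytic verification exists for the Hénon map [18]. We know of no earlier proof of chaos in (1) for small $\varepsilon$.

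For $a\ne9b$ and $0<|\gamma|<\pi/6$, put $r=(a+3b)(a+27b)/(a-9b)^2\ge1$ and
$$E_\gamma=\sqrt{\frac{128\,r}{(a+27b)(r+\sin^2\gamma)}},\qquad \sigma_\gamma=\frac{3\sin2\gamma}{4(r+\sin^2\gamma)},\qquad A_\gamma=\frac{4\pi(r+\sin^2\gamma)}{\sqrt3\,|\sin\gamma|\,(\cos\gamma+\sqrt3|\sin\gamma|)}. \tag{2}$$

**Theorem.** *There is a finite set $\mathcal E\subset(0,2/3)$, containing $1/9$, with the following property. Let $a\neq b$, $b/a\in[0,\infty]\setminus\mathcal E$ and $0<|\gamma|<\pi/6$. For every sufficiently small $\varepsilon>0$ and $\Omega=3+\varepsilon\sigma_\gamma$, there is an interval $I_\varepsilon$, shrinking to $E_\gamma$ as $\varepsilon\to0$, such that:*

1. *For all but finitely many $E\in I_\varepsilon$, the stroboscopic map of (1) has a saddle orbit of period three with a transverse homoclinic orbit. Hence it has a horseshoe, positive topological entropy and periodic orbits of arbitrarily large period.*
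2. *The length of $I_\varepsilon$ is positive and satisfies*
$$-\infty<\liminf_{\varepsilon\to0}\varepsilon\ln|I_\varepsilon|\le\limsup_{\varepsilon\to0}\varepsilon\ln|I_\varepsilon|\le-A_\gamma .$$

The interval $I_\varepsilon$ is the heteroclinic zone defined in Section 4.1. The theorem includes the Van der Pol equation ($b=0$), the Rayleigh equation ($a=0$) and all pairs with $3b\ge2a$, $a\ne b$.

Section 2 derives the amplitude equations and finds their separatrices exactly. Section 3 studies a phase shift at large complex amplitude, which plays the role of the Stokes constant, and proves that it does not vanish. Section 4 deduces the theorem, and Section 5 concludes.

## 2 Amplitude of the subharmonic oscillatory states

### 2.1 Amplitude equations

Put $\Omega=3+\varepsilon\sigma$, $\omega=\Omega/3$, $\tau=\omega t$ and $k=a+3b$. A prime denotes $d/d\tau$. The substitution $x=y-\frac{E}{8\omega^2}\sin3\tau$ turns (1) into
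$$y''+y=\varepsilon f,\qquad f=\frac{1-\omega^{-2}}{\varepsilon}\,x+\omega^{-1}(1-ax^2-b\omega^2x'^2)x'.$$
With $y=ze^{i\tau}+we^{-i\tau}$ and $y'=i(ze^{i\tau}-we^{-i\tau})$, this becomes
$$z'=\frac{\varepsilon}{2i}fe^{-i\tau},\qquad w'=-\frac{\varepsilon}{2i}fe^{i\tau}. \tag{3}$$
Real solutions have $w=\bar z$. We allow $z,w$ to be independent complex variables, while $\tau$ stays real. System (3) has period $\pi$ in $\tau$, that is, period $\theta=\pi\varepsilon/2$ in the slow time $T=\varepsilon\tau/2$.

Let $p=iE/16$. At $\varepsilon=0$, the coefficients of $e^{i\tau}$ in $x^2x'$ and $x'^3$ are respectively
$$i\Big(z^2w+\tfrac{E^2}{128}z+pw^2\Big),\qquad i\Big(3z^2w+\tfrac{27E^2}{128}z-9pw^2\Big).$$
Averaging therefore gives the subharmonic amplitude equation of [8], in the form
$$\frac{dz}{dT}=\Big(\mu-\frac{2i\sigma}3\Big)z-(a-9b)pw^2-kz^2w,\qquad \mu=1-\frac{(a+27b)E^2}{128},$$
together with the conjugate equation for $w$.

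Put $q=|a-9b|E/(16\sqrt k)$, $C=q\cos\gamma$ and $S=q\sin\gamma$. Choose a real $\beta$ with $-(a-9b)pe^{-3i\beta}=\sqrt k\,qe^{-i\gamma}$. In the coordinates $Z=(X,Y)$ given by $X+iY=\sqrt k\,e^{-i\beta}z$ and $X-iY=\sqrt k\,e^{i\beta}w$, the averaged system is
$$\begin{aligned}dX/dT&=(\mu-X^2-Y^2)X+\tfrac23\sigma Y+C(X^2-Y^2)-2SXY,\\ dY/dT&=(\mu-X^2-Y^2)Y-\tfrac23\sigma X-S(X^2-Y^2)-2CXY.\end{aligned}\tag{4}$$

We use the first-order averaging theorem [19] on bounded intervals of $T$, in two forms. As $\varepsilon\to0$, solutions of (3) converge uniformly to a solution of (4) if their initial values converge to its initial value. Also, every uniformly bounded sequence of solutions of (3) has a subsequence converging to a solution of (4).

### 2.2 The separatrix triangle

From now on $\sigma=\sigma_\gamma$, and $C,S,q$ denote their values at $E=E_\gamma$. By (2),
$$q^2=\frac1{2(r+\sin^2\gamma)}<\frac12,\qquad \mu=2S^2,\qquad \sigma=3CS .$$
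Substitution in (4) shows that the line $Y=-S$ is invariant. With $\kappa=\sqrt3|S|\in(0,C)$, we have on this line
$$\frac{dX}{dT}=(C-X)(X^2-\kappa^2),\qquad \frac{\partial}{\partial Y}\frac{dY}{dT}=\ell(X):=-(X^2+2CX+\kappa^2). \tag{5}$$
Put $\lambda_1=2\kappa(C-\kappa)$ and $\lambda_2=2\kappa(C+\kappa)$. The points $p_\pm=(\pm\kappa,-S)$ are saddles with eigenvalues $\lambda_1$ and $-\lambda_2$. They differ by a rotation through $2\pi/3$. The segment from $p_+$ to $p_-$ is thus one side of a heteroclinic triangle.

This connection breaks transversally when $E$ varies. Indeed, on the line,
$$E\frac{\partial}{\partial E}\frac{dY}{dT}=h(X):=S\,(2-\kappa^2-X^2+2CX). \tag{6}$$
For $|X|\le\kappa$ the last factor exceeds $2-4q^2>0$, so $h$ has constant sign.

### 2.3 The separatrix in complex time

Put $\lambda_3=C^2-\kappa^2$, so that $1/\lambda_1=1/\lambda_2+1/\lambda_3$. The connection $Z_0(T)=(X_0(T),-S)$ is given by
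$$T=\frac{\ln(\kappa-X_0)}{\lambda_1}-\frac{\ln(X_0+\kappa)}{\lambda_2}-\frac{\ln(C-X_0)}{\lambda_3}.$$
This is a Schwarz–Christoffel map. It sends the upper half-plane onto the strip $-\pi/\lambda_1<\operatorname{Im}T<0$ with the ray $-id+[0,\infty)$ removed, where
$$d=\pi/\lambda_2=A_\gamma/4 .$$
Consequently $X_0$ is holomorphic for $|\operatorname{Im}T|<d$. Its only singularity on the line $\operatorname{Im}T=-d$ is $T=-id$, where $X_0=\infty$. The upper side of the ray corresponds to $X_0<-\kappa$ and the lower side to $X_0>C$.

Near this point at infinity we use the chart $(\varrho,\varphi)$ defined by $z=e^{i\varphi}/(2\varrho)$, $w=e^{-i\varphi}/(2\varrho)$. Then
$$X=\frac{\sqrt k}{2\varrho}\cos(\varphi-\beta),\qquad Y=\frac{\sqrt k}{2\varrho}\sin(\varphi-\beta),$$
so that $\varphi=\beta+O(\varrho)$ on the invariant line.

In this chart the field (4), multiplied by $\varrho$, is holomorphic at $\varrho=0$, with $\varrho\,d\varrho/dT=k/4+O(\varrho)$. Hence near $(0,\beta)$ there are holomorphic functions
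$$\Phi=\varphi+O(\varrho),\qquad \mathcal T=\frac2k\varrho^2(1+O(\varrho)),\qquad\text{with}\quad \frac{d\Phi}{dT}=0,\quad\frac{d\mathcal T}{dT}=1. \tag{7}$$
Along $Z_0$ we have $\Phi=\beta$ and $\mathcal T=T+id$.

## 3 Oscillatory states of large complex amplitude

### 3.1 The limit equation and its phase shift

Put $\psi=\tau+\varphi$ and $u=\varrho^2/\varepsilon$, so that $y=\varrho^{-1}\cos\psi$ and $y'=-\varrho^{-1}\sin\psi$. Define
$$g(\psi)=a\cos^2\psi+b\sin^2\psi,\qquad \xi(\psi)=g(\psi)\sin\psi\cos\psi .$$
System (3) reads $u'=2\varrho^3f\sin\psi$, $\varphi'=-\varrho^3f\cos\psi/u$. For $|u|\ge1$ and bounded $\varrho,\varphi$, we have $\varrho^3f=g\sin\psi+O(\varrho)$. Therefore
$$u'=2g\sin^2\psi+O(\varrho),\qquad \varphi'=-\frac{\xi+O(\varrho)}{u}. \tag{8}$$
As $\varepsilon\to0$ with $u$ bounded, this tends to
$$u'=2g\sin^2\psi,\qquad\varphi'=-\xi/u, \tag{9}$$
which is the polar form of $y''+y+(ay^2+by'^2)y'=0$. The orbits of (9) satisfy
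$$\frac{du}{d\psi}=2g\sin^2\psi\;\frac{u}{u-\xi}. \tag{10}$$

We shall use the three $\pi$-periodic functions
$$P=\int_0^\psi\Big(2g\sin^2-\frac k4\Big),\qquad P_1=\int_0^\psi2g\,\xi\sin^2,\qquad Q=-\frac b2\cos^2\psi-\frac{a-b}4\cos^4\psi .$$
Since $dQ/d\psi=\xi$, differentiation along (9) gives the identity
$$\Big(\varphi+\frac Qu\Big)'=\frac{b-a}2\;\frac{g\sin^2\psi\cos^4\psi}{u^2}. \tag{11}$$

Along (10), the derivative of $u-P-P_1/u$ is $k/4+O(u^{-2})$. A continuation argument along horizontal lines then gives a constant $R$ with the following property. If $|\operatorname{Im}\psi_0|\le1$ and $|\operatorname{Im}u_0|>R$, the solution of (10) through $(\psi_0,u_0)$ is holomorphic on $|\operatorname{Im}\psi|\le1$, and there
$$u=u_0+\frac k4(\psi-\psi_0)+O(1). \tag{12}$$
The error is uniform, because $\int|u|^{-2}|d\psi|=O(1/R)$ along each horizontal line. For the solution with $u(\pi/2)=u_0$, define
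$$J(u_0)=\int_{-\infty}^{\infty}\frac{g\sin^2\psi\cos^4\psi}{u\,(u-\xi)}\,d\psi. \tag{13}$$
This function is bounded and holomorphic on $|\operatorname{Im}u_0|>R$, and $J(\bar u_0)=\overline{J(u_0)}$.

Consider a solution of (9), defined for all real $\tau$, with bounded $\varphi$ and $|\operatorname{Im}\varphi|\le1$. Suppose it passes through a point $(\psi_0,u_0)$ with $|\operatorname{Im}u_0|$ large. Integrate (11), using $d\tau/u=d\psi/(u-\xi)$, and move the path $\psi(\tau)$ to the real axis. We obtain
$$\varphi(+\infty)-\varphi(-\infty)=\frac{b-a}{2}\,J(\tilde u_0),\qquad \tilde u_0=u_0+O(1). \tag{14}$$
Here $\tilde u_0$ is the value of the solution of (10) at a point of $\pi/2+\pi\mathbb Z$ nearest to $\psi_0$.

### 3.2 The phase shift does not vanish

For large imaginary $u_0$ the integral (13) is hard to estimate, because of cancellation. We continue it down the imaginary axis until its integrand becomes positive.

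**Proposition 1.** *If $3b\ge2a$, then $J\not\equiv0$. The same holds for all but finitely many of the other ratios $b/a$.*

*Proof.* Let $3b\ge2a$, so that $b>0$. Put $L(\psi)=\int_{\pi/2}^\psi g\sin^2$. We first show that
$$L(\psi)>|\xi(\psi)|\qquad\text{for all }\psi>\pi/2. \tag{15}$$
On $(\pi/2,\pi)$ we have $\xi<0$ and
$$\frac{d}{d\psi}(L+\xi)=\cos^2\psi\,\big[a\cos^2\psi+(3b-2a)\sin^2\psi\big]>0 .$$
For $\psi\ge\pi$ we have $L\ge\pi k/16\ge\frac{3\pi}{16}\max(a,b)$, whereas $|\xi|\le\frac12\max(a,b)$. This proves (15).

Now solve (10) for real $\psi\ge\pi/2$ with $u(\pi/2)=i\nu$, where $\nu>0$ is arbitrary. As long as $|u|>|\xi|$, we have $\operatorname{Re}\frac{u}{u-\xi}\ge\frac12$, so $\operatorname{Re}u-L$ is nondecreasing. By (15) the condition $|u|>|\xi|$ persists. Thus the solution exists for all $\psi\ge\pi/2$ and satisfies
$$\operatorname{Re}u\ge L,\qquad \operatorname{Re}(u-\xi)\ge L-\xi>0\quad(\psi>\pi/2). \tag{16}$$
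The symmetry $u(\pi-\psi)=-\overline{u(\psi)}$ extends it to all real $\psi$.

Solutions with nearby initial values also reach the region $\operatorname{Re}u>1+\max|\xi|$, after which $\operatorname{Re}u$ grows at least linearly. The same holds for $-\operatorname{Re}u$ in the backward direction. Therefore (13) continues holomorphically to a neighbourhood of the whole positive imaginary axis, and
$$J(i\nu)=2\int_{\pi/2}^\infty g\sin^2\psi\cos^4\psi\;\operatorname{Re}\frac1{u(u-\xi)}\,d\psi. \tag{17}$$

We let $\nu\to0$. Put $s=\psi-\pi/2$. For small $s$ we have $L=bs+O(s^3)$ and $\xi=-bs+O(s^3)$. By (16), the integrand of (17) has an integrable majorant independent of $\nu$, which is $O(s^2)$ near $0$ and $O(s^{-2})$ at infinity. Moreover $|u/(u-\xi)|\le1+|\xi|/(L-\xi)$ is bounded, so $u$ is bounded on compact intervals, uniformly for $\nu\le1$.

The imaginary part of (10) gives
$$\frac d{d\psi}\ln\operatorname{Im}u=-\frac{2g\,\xi\sin^2\psi}{|u-\xi|^2}.$$
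For small $\nu$ and $0\le s\le\nu$, the right side is nonnegative. Hence $|u-\xi|\ge\nu$ there, and the integral of the right side over this interval is $O(1)$. For $s\ge\nu$, the right side is at most $\frac1{2s}+O(1)$ by (16). It follows that $\operatorname{Im}u=O(\sqrt\nu)$ on compact intervals.

Together with (16), this shows that $\operatorname{Re}\frac1{u(u-\xi)}$ has a positive lower limit at every $\psi>\pi/2$. Fatou's lemma gives $\liminf_{\nu\to0}J(i\nu)>0$. By analytic continuation, $J$ is not identically zero on $\operatorname{Im}u_0>R$.

For the last assertion, rescale $x$ so that $k$ is fixed, and write $a=k-3b$. Estimate (12) is uniform for $b$ in a complex neighbourhood of $[0,k/3]$. Choose $\nu>R$ such that $J(i\nu)\ne0$ when $b=k/3$. Then $b\mapsto J(i\nu)$ is a nonzero analytic function near $[0,k/3]$, so it has finitely many zeros in that interval. ∎

Let $\mathcal E$ consist of $1/9$ and the ratios in $(0,2/3)$ for which $J\equiv0$.

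The case $b=0$ reduces to the case $a=0$. If $\tilde x$ solves (1) with coefficients $(0,a/3)$ and amplitude $E/\Omega$, then $x=\dot{\tilde x}$ solves (1) with coefficients $(a,0)$ and forcing $E\cos\Omega t$. The map $(\tilde x,\dot{\tilde x})\mapsto(\dot{\tilde x},\ddot{\tilde x})$ is a time-periodic diffeomorphism. Both pairs have $r=1$, and $E_\gamma(a,0)=3E_\gamma(0,a/3)$. So the theorem transfers from one equation to the other, and we may assume below that $(b-a)J\not\equiv0$.

## 4 Bifurcation and chaotic behavior

### 4.1 The heteroclinic zone

Let $E$ vary in a small complex disc around $E_\gamma$. We use the standard construction of invariant manifolds in averaging theory (compare [12, 19]). The saddles $p_\pm$ continue to $\theta$-periodic solutions of (3). Near either one, an averaging transformation, a translation and a Floquet transformation bring (3) to the form
$$dW/dT=B_\varepsilon W+N_\varepsilon(T,W),\qquad N_\varepsilon=O(|W|^2),$$
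with $B_\varepsilon$ diagonal. These data are holomorphic in $(W,E)$ and converge uniformly as $\varepsilon\to0$. The Lyapunov–Perron contraction then gives the following objects, which are real for real arguments.

**Stable manifold.** In a fixed small polydisc $\mathcal B$ around $p_-$, the local stable manifold at $T=0$ is a holomorphic graph $Y=G_\varepsilon(X,E)$. As $\varepsilon\to0$, $G_\varepsilon\to G_0$ uniformly, and $G_0(X,E_\gamma)=-S$.

**Unstable manifold.** Let $\lambda$ be the unstable eigenvalue at $p_+$, and $e_1$ a suitably normalized eigenvector. For $|\operatorname{Im}c|\le2d$ and $T-\operatorname{Re}c$ sufficiently negative, solve
$$W(T)=e^{\lambda(T-c)}e_1+\int_{-\infty}^Te^{B_\varepsilon(T-s)}N_\varepsilon(s,W(s))\,ds$$
by contraction in the norm $\sup|e^{-\lambda(T-c)}W(T)|$. This gives solutions $Z_\varepsilon(T,c,E)$ of (3), holomorphic in $(c,E)$, with
$$Z_\varepsilon(T+\theta,c+\theta,E)=Z_\varepsilon(T,c,E). \tag{18}$$
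They converge as $\varepsilon\to0$, and the limit at $E=E_\gamma$ is $Z_0(T-c)$. We continue them forward in $T$.

Choose $T_1$ so that $Z_0(T)$ lies in the polydisc concentric with $\mathcal B$ and of half its radius whenever $\operatorname{Re}T\ge T_1-2$ and $|\operatorname{Im}T|\le d$. For $|\operatorname{Re}c+T_1|\le1$, define the splitting function
$$D_\varepsilon(c,E)=Y-G_\varepsilon(X,E),\qquad (X,Y)=Z_\varepsilon(0,c,E),$$
whenever this point exists and lies in $\mathcal B$. Taking $\mathcal B$ small, we have $|D_\varepsilon|\le1$.

Fix $d'<d$. For $|\operatorname{Im}c|\le d'$ and $E$ near $E_\gamma$, averaging shows that $D_\varepsilon$ is defined and converges uniformly to a function $D_0$ with $D_0(c,E_\gamma)=0$.

By (5) and (6), the $E$-derivatives of the $Y$-coordinates of the two separatrices solve the linear equation $dV/dT=\ell(X_0)V+h(X_0)/E_\gamma$. One is bounded as $T\to-\infty$ and the other as $T\to+\infty$. Subtracting them gives
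$$\partial_ED_0(c,E_\gamma)=\frac{e^{\int_0^{-c}\ell(X_0)}}{E_\gamma}\int_{-\infty}^\infty e^{-\int_0^s\ell(X_0)}\,h(X_0(s))\,ds\ne0 .$$
The formula holds first for real $c$, and then for complex $c$ by continuation. The integral converges because $\ell(\kappa)<0<\ell(-\kappa)$, and it is nonzero because $h$ has constant sign.

By Rouché's theorem, for small $\varepsilon$ the equation $D_\varepsilon(c,E)=0$ has a unique root $E=m_\varepsilon(c)$ near $E_\gamma$. This root is simple, holomorphic in $c$ and real for real $c$, and it tends uniformly to $E_\gamma$. By (18) and the invariance of the stable manifold, $m_\varepsilon$ is $\theta$-periodic. We define
$$I_\varepsilon=m_\varepsilon(\mathbb R).$$
This is exactly the set of real amplitudes near $E_\gamma$ for which the two perturbed separatrix arcs meet.

Since $m_\varepsilon$ is bounded on $|\operatorname{Im}c|\le d'$, its $j$th Fourier coefficient is $O(e^{-4|j|d'/\varepsilon})$. Letting $d'\to d$, we obtain
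$$\limsup_{\varepsilon\to0}\varepsilon\ln|I_\varepsilon|\le-4d=-A_\gamma. \tag{19}$$
It remains to bound $|I_\varepsilon|$ from below.

### 4.2 Passage near the singularity

Let $\varepsilon\to0$ and $E\to E_\gamma$ through real values. We fix a small $\delta>0$ and a large $K_0$, and put $\eta=K_0^{-1}+\sqrt\delta$. Consider $c$ in the band $|\operatorname{Im}c-d|\le\delta/10$. We call the slow-time interval $|T-\operatorname{Re}c|\le\delta$ the *passage*.

By averaging and (7), at the beginning of the passage the solution $Z_\varepsilon$ satisfies
$$\varrho^2=\frac k2\big(-\delta+i(d-\operatorname{Im}c)\big)+O(\delta^{3/2}),\qquad\varphi=\beta+O(\sqrt\delta). \tag{20}$$
Put
$$v=u-P(\psi),\qquad \phi=\varphi+Q(\psi)/u,\qquad e(u)=|u|^{-2}+\sqrt{\varepsilon/|u|}.$$
As long as $K_0\le|u|\le k\delta/\varepsilon$ and $|\varphi-\beta|\le1$, equations (8) give
$$v'=\frac k4+O(|u|\,e),\qquad \phi'=O(e). \tag{21}$$
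Here $|u|\,e=O(\eta)$. Thus $\operatorname{Re}v'\ge k/8$, and
$$u(\tau_2)-u(\tau_1)=\frac k4(\tau_2-\tau_1)(1+O(\eta))+O(1). \tag{22}$$
Consider any subinterval on which $K'\le|u|\le\delta'/\varepsilon$. Using $\operatorname{Re}v$ as the variable of integration, and $|u|\ge\max(K',|\operatorname{Re}v|-O(1))$, we find on this subinterval
$$\int e\,d\tau+\operatorname{osc}\varphi=O\big(1/K'+\sqrt{\delta'}\big). \tag{23}$$
The implied constants do not depend on $\delta$ or $K_0$.

By (20), (22) and (23), the conditions $|u|\le k\delta/\varepsilon$ and $|\varphi-\beta|\le1$ persist during the passage when $\eta$ is small. So either the solution reaches $|u|=K_0$, or it completes the passage and leaves it with
$$\varrho^2=\frac k2\big(\delta+i(d-\operatorname{Im}c)\big)+O(\eta\delta),\qquad\varphi=\beta+O(\eta). \tag{24}$$
In the second case $\varrho$ lies within an angle $\pi/8$ of either the negative or the positive real axis.

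Suppose that it lies near the negative axis. In the coordinates (7), the averaged solution from this point has $\Phi$ close to $\beta$ and $\mathcal T$ small with positive real part. It therefore follows $Z_0$ along the upper side of the ray of Section 2.3, with an error that tends to zero with $\eta$. We now fix $\delta$ and $K_0$ so that such solutions lie well inside $\mathcal B$ at $T=0$. By averaging, $D_\varepsilon(c,E)$ is then defined. From here on, constants may depend on $\delta$ and $K_0$.

Let $n_\varepsilon(c)$ be the minimum of $|u|$ over the passage, with $n_\varepsilon(c)=K_0$ if that level is reached. This function is continuous and, by (18), $\theta$-periodic. If $n_\varepsilon(c)>K_0$ and the minimum is attained at $\tau_*$, then (22) gives, throughout the passage,
$$|u(\tau)|\asymp|u(\tau_*)|+|\tau-\tau_*|. \tag{25}$$
For $K\ge K_0$, let $H_K$ be the least height $\operatorname{Im}c$ in the band at which $n_\varepsilon$ takes a value at most $K$.

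**Lemma 2.** *Fix $K\ge K_0+1$. For small $\varepsilon$, the heights $H_K$ and $H_{K_0}$ exist, and $H_{K_0}-H_K\ge\mathrm{const}\cdot\varepsilon$ with a positive constant. Moreover $D_\varepsilon(\cdot,E)$ is holomorphic on the rectangle $|\operatorname{Re}c+T_1|<1$, $0<\operatorname{Im}c<H_{K_0}$.*

*Proof.* On the two edges of the band, ordinary averaging applies throughout the passage, so $n_\varepsilon$ is of order $1/\varepsilon$ there. By Section 2.3, the exit value of $\varrho$ is near the negative axis on the lower edge and near the positive axis on the upper edge.

By (24), this alternative cannot change on a connected set where $n_\varepsilon>K_0$. Hence $n_\varepsilon$ takes the value $K_0$ somewhere in the band, and both heights exist. Below $H_{K_0}$ the exit is near the negative axis. This proves the assertion about $D_\varepsilon$.

Next we estimate $\partial_cu$ at a minimum point $\tau_*$, when $n_\varepsilon(c)>K_0$. For $\tau\le\tau_*$ put
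$$U(\tau)=|\partial_cv|+\big(|u(\tau_*)|+\tau_*-\tau\big)\,|\partial_c\phi| .$$
By (25), $U\asymp|\partial_cu|+|u|\,|\partial_c\varphi|$. The remainders in (21) are holomorphic in $(u,\varphi)$. They obey the same bounds on the polydisc of radii $|u|/2$ and $1$ around each point of the solution. Cauchy's inequalities therefore give
$$|\partial_cv'|+|u|\,|\partial_c\phi'|=O(e\,U).$$
The weight in $U$ is decreasing, so $U'\le\mathrm{const}\cdot e\,U$.

At the beginning of the passage, $\partial_c\varrho$ and $\partial_c\varphi$ are bounded, by uniform convergence and Cauchy's inequalities. Thus $U=O(1/\varepsilon)$ there. Gronwall's inequality and (23) give $\partial_cu(\tau_*)=O(1/\varepsilon)$.

It follows that $n_\varepsilon$ has Lipschitz constant $O(1/\varepsilon)$ along vertical segments below $H_{K_0}$. Take a point of height $H_{K_0}$ at which $n_\varepsilon=K_0$. At the point of height $H_K$ directly below it, $n_\varepsilon\ge K$. This gives the required distance. ∎

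### 4.3 Lower bound for the width of the zone

**Proposition 3.** *We have $\liminf_{\varepsilon\to0}\varepsilon\ln|I_\varepsilon|>-\infty$.*

*Proof.* Suppose not. Then along a sequence $\varepsilon\to0$ we have $|I_\varepsilon|\le e^{-M_\varepsilon/\varepsilon}$ with $M_\varepsilon\to\infty$. This includes the possibility $|I_\varepsilon|=0$. Choose $E\in I_\varepsilon$. Since $D_\varepsilon(c,m_\varepsilon(c))=0$ and $\partial_ED_\varepsilon$ is bounded, after decreasing $M_\varepsilon$ slightly we have
$$|D_\varepsilon(c,E)|\le e^{-M_\varepsilon/\varepsilon}\qquad\text{for real }c,\ |c+T_1|\le1 .$$

*Step 1: the splitting is small near the singularity.* Write $H=H_{K_0}$. Since $|D_\varepsilon|\le1$ on the rectangle of Lemma 2, the maximum principle gives there
$$\ln|D_\varepsilon(c,E)|\le-\frac{M_\varepsilon}{\varepsilon}\,\cos\frac{\pi(\operatorname{Re}c+T_1)}2\;\frac{\sinh\frac\pi2(H-\operatorname{Im}c)}{\sinh\frac\pi2H}.$$
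Fix a large $K$. By periodicity, we can choose $c_\varepsilon$ with $\operatorname{Im}c_\varepsilon=H_K$, $n_\varepsilon(c_\varepsilon)=K$ and $|\operatorname{Re}c_\varepsilon+T_1|\le\theta$. Lemma 2 then gives
$$|D_\varepsilon(c_\varepsilon,E)|\le e^{-\mathrm{const}\cdot M_\varepsilon}\to0. \tag{26}$$

*Step 2: the limit solution.* Consider the solutions with $c=c_\varepsilon$. Let $\tau_*$ be a time at which $|u|=K$, and let $T_*$ be the corresponding slow time. By (20), (24) and (25), the distance from $T_*$ to the ends of the passage is bounded below.

Translate $\tau$ by a multiple of $\pi$ so that $\tau_*$ stays bounded. By (8), a subsequence converges locally uniformly to a solution $(u,\varphi)$ of (9) on the whole real line. It satisfies $\min|u|=K$, $|\varphi-\beta|\le1$ and (22).

*Step 3: its phase shift is zero.* Fix a small $\delta'>0$. By (25) and Section 4.2, the solutions $Z_\varepsilon$ are uniformly bounded on $[\operatorname{Re}c_\varepsilon-\delta,\,T_*-\delta']$ and on $[T_*+\delta',\,0]$. On each of these intervals, every subsequential limit solves (4) with $E=E_\gamma$.

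The first limit starts on the invariant line $Y=-S$. The second ends on that line, by (26). Both therefore lie on it throughout. At the times $T_*\pm\delta'$ we have $\varrho=O(\sqrt{\delta'})$, so
$$\varphi=\beta+O(\sqrt{\delta'})+o(1).$$
By (23) and (25), the change of $\varphi$ between the fast time $\tau_*\pm K'$ and the slow time $T_*\pm\delta'$ is $O(1/K'+\sqrt{\delta'})$. Let $\varepsilon\to0$, then $\delta'\to0$ and $K'\to\infty$. The limit solution satisfies
$$\varphi(-\infty)=\varphi(+\infty)=\beta. \tag{27}$$

*Step 4: too many zeros of $J$.* Let $u_0$ be the value of the limit solution at a point where $|u|=K$. Move from that point by the time $-4\operatorname{Re}u_0/k$. By (22), the modulus reached is at most $|\operatorname{Im}u_0|+O(\eta K)+O(1)$, and it must be at least $K$. Hence $|\operatorname{Im}u_0|\ge K/2$ for large $K$.

Since $a\ne b$, equations (14) and (27) give a zero $\tilde u_K$ of $J$. After conjugation if necessary, it satisfies
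$$|\tilde u_K|=K+O(1),\qquad\operatorname{Im}\tilde u_K\ge K/3,$$
with an error independent of $K$.

Let $K$ run through the large multiples of a sufficiently large constant. The corresponding zeros are distinct, and
$$\sum_K\frac{\operatorname{Im}\tilde u_K-R}{1+|\tilde u_K|^2}=\infty .$$
The Blaschke condition says that this sum converges for the zeros of any nonzero bounded holomorphic function on $\operatorname{Im}u>R$ [20]. Hence $J\equiv0$, a contradiction. ∎

### 4.4 Transverse homoclinic orbits

Inequality (19) and Proposition 3 prove part 2 of the theorem. In particular, for every sufficiently small $\varepsilon$ the real-analytic periodic function $m_\varepsilon$ is not constant. It therefore has finitely many critical values on the real line.

Let $E=m_\varepsilon(c)$, with $c$ real, be any other value in $I_\varepsilon$. Then
$$D_\varepsilon(c,E)=0,\qquad \partial_cD_\varepsilon=-\frac{dm_\varepsilon}{dc}\,\partial_ED_\varepsilon\ne0 .$$
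So the unstable manifold of the continuation of $p_+$ crosses the stable manifold of the continuation of $p_-$ transversally.

In the coordinates $(X,Y)$, the stroboscopic map of (1) is $O(\varepsilon)$-close to the rotation through $2\pi/3$. Its third iterate is the map of (3) over the time $2\theta$, and it has a unique fixed point near each vertex of the triangle. The stroboscopic map therefore permutes these three hyperbolic points cyclically.

The crossing is thus a transverse homoclinic point of a single orbit of period three. By the Smale–Birkhoff theorem [19], some iterate of the map has a hyperbolic invariant set on which it is conjugate to a full shift on two symbols. This proves part 1. ∎

## 5 Conclusion

We have proved that the forced Van der Pol generalized oscillator has chaotic motions in its subharmonic resonance however weak the nonlinearity is. For the classical Van der Pol equation ($a=1$, $b=0$), they occur near the curve
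$$E=\sqrt{\frac{128}{1+\sin^2\gamma}},\qquad \Omega=3+\frac{3\varepsilon\sin2\gamma}{4(1+\sin^2\gamma)},\qquad0<|\gamma|<\frac\pi6 .$$
The absence of chaos at small $\varepsilon$ reported in [8] therefore does not hold at the level of invariant sets. Since $A_\gamma=2\pi/(\kappa(C+\kappa))>2\pi$, the heteroclinic zone is eventually narrower than $e^{-2\pi/\varepsilon}$, so a numerical scan of parameters cannot be expected to find it.

We have not shown that these motions are attracting, and we have not treated the primary or superharmonic resonances. The ratios in $\mathcal E$ and the case $a=b$ also remain open. For $a=9b$ the resonant term of the amplitude equation vanishes. For $a=b$, identity (11) shows that the limiting phase shift vanishes identically, so a higher-order analysis would be needed.

## References

[1] B. van der Pol and J. van der Mark, Frequency demultiplication, *Nature* 120 (1927), 363–364.

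[2] M. L. Cartwright and J. E. Littlewood, On non-linear differential equations of the second order I, *J. London Math. Soc.* 20 (1945), 180–189.

[3] N. Levinson, A second order differential equation with singular solutions, *Ann. of Math.* 50 (1949), 127–153.

[4] M. Levi, Qualitative analysis of the periodically forced relaxation oscillations, *Mem. Amer. Math. Soc.* 244 (1981).

[5] R. Haiduc, Horseshoes in the forced van der Pol system, *Nonlinearity* 22 (2009), 213–237.

[6] J. Guckenheimer, M. Wechselberger and L.-S. Young, Chaotic attractors of relaxation oscillators, *Nonlinearity* 19 (2006), 701–720.

[7] P. J. Holmes and D. A. Rand, Bifurcations of the forced van der Pol oscillator, *Quart. Appl. Math.* 35 (1978), 495–509.

[8] L. A. Hinvi, C. H. Miwadinou, A. V. Monwanou and J. B. Chabi Orou, Nonlinear dynamics of system oscillations modeled by a forced Van der Pol generalized oscillator, arXiv:1402.4392.

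[9] J. Kyzioł and A. Okniński, Birth and metamorphoses of resonances in the driven van der Pol oscillator, arXiv:2605.26299.

[10] V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations*, 2nd ed., Springer, 1988, Chapter 6.

[11] A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, *J. Appl. Math. Mech.* 48 (1984), 133–139.

[12] E. Fontich and C. Simó, The splitting of separatrices for analytic diffeomorphisms, and Invariant manifolds for near identity differentiable maps and splitting of separatrices, *Ergodic Theory Dynam. Systems* 10 (1990), 295–318 and 319–346.

[13] V. G. Gelfreich and V. F. Lazutkin, Splitting of separatrices: perturbation theory and exponential smallness, *Russian Math. Surveys* 56 (2001), 499–558.

[14] V. Gelfreich and V. Naudot, Width of homoclinic zone for quadratic maps, arXiv:0805.0324.

[15] G. Moutsinas, Splitting of separatrices in a family of area-preserving maps that unfolds a fixed point at the resonance of order three, arXiv:1612.04752.

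[16] I. Baldomá, O. Castejón and T. M. Seara, Exponentially small heteroclinic breakdown in the generic Hopf-zero singularity, *J. Dynam. Differential Equations* 25 (2013), 335–392.

[17] I. Baldomá, M. J. Capiński, M. Guardia and T. M. Seara, Breakdown of heteroclinic connections in the analytic Hopf-zero singularity: rigorous computation of the Stokes constant, arXiv:2206.13840.

[18] V. Gelfreich and D. Sauzin, Borel summation and splitting of separatrices for the Hénon map, *Ann. Inst. Fourier* 51 (2001), 513–567.

[19] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, 1983, Chapters 4 and 5.

[20] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981, Chapter II.
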